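# A short proof of the DeBiasio–Wimbish bounds on the Ramsey number of fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fan $F_n$ consists of $n$ triangles sharing one vertex. We prove that $(3+\sqrt3)n-6<R(F_n)\le 5n+8$ for every $n\ge1$, which contains the main theorem of DeBiasio and Wimbish. The upper bound follows from one short lemma, applied twice, and a greedy argument, with no case analysis. The only theorem quoted is the Tutte–Berge formula.

## 1. Introduction

Let $R(F_n)$ be the least $N$ such that every red/blue colouring of the edges of $K_N$ contains a monochromatic $F_n$.

Li and Rousseau [5] proved $4n+1\le R(F_n)\le 8n-2$, and Lin and Li [6] lowered the upper bound to $6n$. Chen, Yu and Zhao [2] proved $9n/2-5\le R(F_n)\le 11n/2+6$, and Dvořák and Metrebian [4] proved $R(F_n)\le 31n/6+15$. DeBiasio and Wimbish then improved both bounds.

**Theorem A** ([3, Theorem 1.1]). *For all $\varepsilon>0$ and $n\ge 384/\varepsilon^2$,*
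$$(3+\sqrt3)n-8<R(F_n)\le(5+\varepsilon)n .$$

Their upper bound uses the theorems of Gallai–Edmonds, König, Bondy and Lin–Li, a three-part fan extension lemma and a covering lemma. It ends with five cases, each settled by a quadratic inequality. Their lower bound uses the Gale–Ryser theorem.

Very recently, Mi and Wang [7] proved $R(F_n)=(3+\sqrt3+o(1))n$. This is the best known result for large $n$, and we do not reprove it. Its proof is a long structural analysis of limits of sequences of colourings. It states no explicit threshold for $n$, so it does not give the range in Theorem A.

We give a short proof of the following.

**Theorem 1.** *For every $n\ge1$,*
$$(3+\sqrt3)n-6<R(F_n)\le 5n+8 .$$

Theorem 1 implies Theorem A, because $n\ge384/\varepsilon^2$ gives $\varepsilon n\ge\sqrt{384n}>8$.

**What is new.** We compare the Tutte–Berge decomposition of the red neighbourhood of one vertex with that of the blue neighbourhood of a second vertex (Lemma 2). There are two possible outcomes, but they become the same configuration when the colours are exchanged. In that configuration a single greedy argument finds a fan. This symmetry replaces the fan extension lemma, the edge counting and all the cases of [3]. It also reduces the error term in Theorem A from order $\sqrt n$ to a constant.

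**What is borrowed.** Decomposing a neighbourhood and choosing a vertex in a small component goes back to [2]. So does the greedy covering in Step 3, which was developed in [3, 4, 7]; adding a further matching to it is an idea from [3]. A dichotomy related to Lemma 2, in asymmetric form, appears in [7, Lemma 2.3]. The colouring for the lower bound is that of [3], with different rounding and an explicit rule in place of the Gale–Ryser theorem.

We use the following standard result.

**Tutte–Berge formula** ([1, 8]). *Every graph $H$ has a vertex set $A$ such that a maximum matching of $H$ has exactly $|A|+\sum_D\lfloor |D|/2\rfloor$ edges, where $D$ ranges over the components of $H-A$.*

## 2. The upper bound

Suppose, for a contradiction, that $K_{5n+8}$ is coloured with no monochromatic $F_n$.

For a vertex $v$ and a colour $c\in\{R,B\}$, let $N_c(v)$ be the neighbourhood of $v$ in colour $c$, and put $s_c(v)=|N_c(v)|-2n$. Let $x$ be the largest and $y$ the smallest of all the numbers $s_c(v)$. Since $s_R(v)+s_B(v)=n+7$ for every $v$,
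$$x+y=n+7\qquad\text{and}\qquad 2x\ge n+7 .$$

### Cores and blocks

The graph of colour $c$ on $N_c(v)$ has no matching with $n$ edges. Fix a set $A$ for this graph as in the Tutte–Berge formula. Call $Q_c(v)=A\cup\{v\}$ the *core* of $v$ in colour $c$, and write $q_c(v)=|Q_c(v)|$. Call the vertex sets of the components $D$ the *blocks* of $v$ in colour $c$. Edges between different red blocks of $v$ are blue, and edges between different blue blocks of $v$ are red.

The formula gives
$$\sum_D(|D|-1)\le 2n-2q_c(v). \tag{1}$$
In particular $q_c(v)\le n$. It also follows from (1) that
$$\text{any $m$ vertices in these blocks meet at least $m-2n+2q_c(v)$ of the blocks.} \tag{2}$$
The blocks contain $2n+s_c(v)+1-q_c(v)$ vertices in total, so
$$\text{$v$ has at least $s_c(v)+q_c(v)+1$ blocks in colour $c$.} \tag{3}$$

**Lemma 2.** *Let $u$ lie in a red block $D$ of $v$, and put $h=s_R(v)+2-|D|$. Let $Z$ be the set of vertices that lie both in a red block of $v$ and in a blue block of $u$. Suppose $Z$ meets $i$ red blocks of $v$ and $j$ blue blocks of $u$. Then $\min(i,j)\le1$, and*
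$$i\ge h+q_R(v)-q_B(u),\qquad j\ge h-q_R(v)+q_B(u).$$
*The same holds with the colours exchanged.*

*Proof.* A graph or its complement is connected. If the red graph on $Z$ is connected then $i\le1$, and if the blue graph on $Z$ is connected then $j\le1$.

From the union of the red blocks of $v$, delete $D\setminus\{u\}$ and $Q_B(u)$. Every remaining vertex is a blue neighbour of $u$ outside $Q_B(u)$, so it lies in $Z$. Hence $|Z|\ge 2n+h-q_R(v)-q_B(u)$, and both inequalities follow from (2). ∎

### Step 1: a red clique joined in blue to a blue clique

We may assume that $s_R(v)=x$ for some vertex $v$. By (3), $v$ has more than $n/2$ red blocks, so by (1) one of them has at most four vertices. Apply Lemma 2 to a vertex $u$ in that block.

We get $i+j\ge 2h\ge 2x-4$. So one of $i,j$ equals $1$ and the other is at least $2x-5$. Also
$$s_R(v)+s_B(u)\ge x+y=n+7. \tag{4}$$

These conclusions, and the definition of $Z$, are unchanged if we exchange $u$ with $v$ and red with blue. We use nothing else about the choice of $u$ and $v$. So we may assume that

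> $Z$ lies in one red block of $v$ and meets at least $2x-5$ blue blocks of $u$.

Put $s=s_R(v)$, so that $s\le x$. Define two sets.

- Let $L\subseteq Z$ consist of $2x-5$ vertices from distinct blue blocks of $u$. Then $L$ is a red clique and $|L|\ge n+2$.
- Let $S$ consist of one vertex from each red block of $v$ other than the one containing $Z$. Then $S$ is a blue clique, all edges between $S$ and $L$ are blue, and $|S|\ge s+1$ by (3).

Since $L$ contains no red $F_n$, we have $2x-5\le 2n$. In particular $y\ge1$.

### Step 2: the red cores in this clique are small

For $t\in L$, let $D_t$ be the blue block of $u$ that contains $t$. Obtain $K$ from $L$ by deleting one vertex for which $|D_t|$ is largest, so $|K|=2x-6$. We claim that
$$q_R(t)\le s-7\qquad\text{for every } t\in K. \tag{5}$$

Fix $t\in K$. Another blue block of $u$ is at least as large as $D_t$, so (1) gives $|D_t|-1\le n-q_B(u)$.

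Apply Lemma 2, with the colours exchanged, to the vertex $t$ in the blue block $D_t$ of $u$. Call the resulting set and numbers $Z',i',j'$. The set $Z'$ contains $L\setminus Q_R(t)$, which has at least $(n+2)-n=2$ vertices, all in distinct blue blocks of $u$. Thus $i'\ge2$, and so
$$1\ge j'\ge s_B(u)+2-|D_t|-q_B(u)+q_R(t).$$
Rearranging and using (4), we obtain
$$q_R(t)\le q_B(u)+|D_t|-1-s_B(u)\le n-s_B(u)\le s-7 .$$

### Step 3: a blue fan

Choose vertices $t_1,t_2,\dots,t_r$ of $K$, each outside the red cores of the earlier ones, until their red cores cover $K$. The process ends because every vertex lies in its own core. Write $q_k=q_R(t_k)$. Then
$$q_1+\dots+q_r\ge |K|=2x-6>2(s-7),$$
so $r\ge3$ by (5).

Let $k<r$. The vertices $t_{k+1},\dots,t_r$ form a red clique in $N_R(t_k)\setminus Q_R(t_k)$, so they lie in one red block of $t_k$. Let $C_k$ consist of one vertex from each of the other red blocks of $t_k$. Then $C_k$ is a blue clique, and it is joined entirely in blue to $t_{k+1},\dots,t_r$. By (3), $|C_k|\ge q_k+y$.

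The blue cliques $S,C_1,\dots,C_{r-1}$ all lie in $N_B(t_r)$. They are pairwise disjoint, because $t_k$ is joined in red to $C_k$ and in blue to $S,C_1,\dots,C_{k-1}$. Each has a blue matching that misses at most one of its vertices. By (5), and since $r\ge 3$ and $y\ge1$, the number of vertices these matchings cover is at least
$$
\begin{aligned}
(|S|-1)+\sum_{k<r}(|C_k|-1)
&\ge s+\sum_{k<r}q_k+(r-1)(y-1)\\
&\ge s+\bigl((2x-6)-(s-7)\bigr)+2(y-1)\\
&=2(x+y)-1\\
&>2n .
\end{aligned}
$$
So $t_r$ is the centre of a blue $F_n$. This contradiction proves $R(F_n)\le5n+8$. ∎

## 3. The lower bound

The bound is trivial for $n=1$, so let $m=n-1\ge1$. Put
$$\rho=\frac{\sqrt3-1}{2},\qquad a=\lceil\sqrt3\,m\rceil,\qquad b=\lfloor\sqrt3\,\rho m\rfloor,\qquad \lambda=\frac{bm}{a}.$$
Then $b/a\le\rho$ and $a+2b<3m+1$.

Take disjoint sets $X_1,X_2$ of size $a$ and $Y_1,Y_2$ of size $b$, and colour the edges as follows.

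- All edges between $X_1$ and $X_2$, between $X_1$ and $Y_2$, and between $X_2$ and $Y_1$ are red.
- For $i=1,2$, arrange $X_i$ in a circle. Going round the circle repeatedly, join the first vertex of $Y_i$ in red to the first $m$ vertices, the second to the next $m$, and so on.
- All other edges are blue.

Each vertex of $Y_i$ has exactly $m$ red neighbours in $X_i$. Each vertex of $X_i$ has $\lfloor\lambda\rfloor$ or $\lceil\lambda\rceil$ red neighbours in $Y_i$.

**There is no red $F_n$.** The red graph is tripartite with classes $X_1$, $X_2$ and $Y_1\cup Y_2$. So the centre of a red $F_n$ needs $n$ red neighbours in each of the other two classes. A vertex of $Y_i$ has only $m$ in $X_i$. A vertex of $X_i$ has at most $\lceil b+\lambda\rceil\le m$ in $Y_1\cup Y_2$, because $b+\lambda\le(\sqrt3+1)\rho m=m$.

**There is no blue $F_n$.** Every blue degree is less than $2n$. Indeed, a vertex of $Y_i$ has blue degree $(2b-1)+(a-m)<2m$. A vertex of $X_i$ has blue degree at most
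$$
\begin{aligned}
a-1+b-\lfloor\lambda\rfloor
&<a+\frac ba(a-m)\\
&<\sqrt3\,m+1+\rho\bigl((\sqrt3-1)m+1\bigr)\\
&=2m+1+\rho<2n .
\end{aligned}
$$

Therefore
$$R(F_n)\ge 2a+2b+1>(3+\sqrt3)m-1>(3+\sqrt3)n-6 .$$
This completes the proof of Theorem 1. ∎
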